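\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\d{\partial}
\def\ep{\varepsilon}
\def\wt{\widetilde}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
\def\cS{\mathcal S}
\def\ddj{\dot\Delta_j}
\def\ddk{\dot\Delta_k}
\def\one{\mathbf 1}
\renewcommand\div{{\rm div}\,}

\begin{document}
\title[Striated regularity for inhomogeneous fluids]{A short proof of the persistence of striated regularity for the inhomogeneous Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inhomogeneous Navier-Stokes equations; density patch; striated regularity}

\begin{abstract}
Danchin and Zhang showed that a slightly inhomogeneous viscous fluid with small critical velocity keeps its regularity along a H\"older vector field carried by the flow. Hence $\cC^{1,\ep}$ density patches persist. We give a short proof of their theorem for the whole range of exponents. It uses no para-vector fields, and no evolution equation for the tangential derivative of the velocity. The point is that the vector field is H\"older continuous for the parabolic distance, so that it can be commuted with the heat kernel in Duhamel's formula. Two of the bounds in the original statement are false as written. We give a counterexample, and prove them with the order of the derivatives exchanged.
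\end{abstract}
\maketitle

\section*{Introduction}

This note deals with the \emph{inhomogeneous incompressible Navier-Stokes equations} in $\R^N,$ $N\geq2$:
\begin{equation}\tag{$INS$}
\left\{\begin{array}{l}
\d_t\rho+u\cdot\nabla\rho=0,\\
\rho(\d_tu+u\cdot\nabla u)-\Delta u+\nabla P=0,\\
\div u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
Here $\rho$ is the density, $u$ the velocity and $P$ the pressure, and the viscosity has been normalized. We write $D_t:=\d_t+u\cdot\nabla$ and $\d_X:=X\cdot\nabla.$

\textsc{Lions} \cite{Lions} asked whether a patch of constant density keeps the smoothness of its boundary. Since the work of \textsc{Chemin} \cite{Ch} on vortex patches, such questions are approached through vector fields tangent to the boundary. The flow $\psi_t$ of $u$ carries a vector field $X_0$ to
\begin{equation}\label{eq:Xt}
X(t):=(\d_{X_0}\psi_t)\circ\psi_t^{-1}.
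\end{equation}
If $u\in L^1_{loc}(\R_+;\cC^1_b),$ this is the only bounded solution of
\begin{equation}\label{eq:X}
D_tX=\d_Xu,\qquad X|_{t=0}=X_0,
\end{equation}
and one has to show that $X(t)$ is as smooth as $X_0.$

In this way \textsc{Liao} and \textsc{P. Zhang} \cite{LZ1,LZ2} propagated $W^{k,p}$ regularity, $k\geq3,$ for plane patches. \textsc{Danchin} and \textsc{X. Zhang} \cite{DZ} reached the class $\cC^{1,\ep}$ for a small density jump. Their main theorem holds in any dimension, for a small velocity that has critical regularity and is smoother only along $X_0.$ Later, \textsc{Gancedo} and \textsc{Garc\'ia-Ju\'arez} \cite{GG2} removed the smallness conditions for plane patches. Vacuum was allowed by \textsc{Danchin} and \textsc{Mucha} \cite{DM2} and, for rougher velocities, by \textsc{\v Skondri\'c} and \textsc{Violini} \cite{SV}. In these three works, $\cC^{1,\ep}$ regularity comes from an assumption on $u_0$ that is subcritical in every direction and makes the whole flow $\cC^{1,\ep}.$ So they do not contain the main theorem of \cite{DZ}, and we know of no proof of it other than the original one.

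That proof replaces $\d_X$ by a para-vector field $\dot{\mathcal T}_X$ and derives a Stokes system for $\dot{\mathcal T}_Xu.$ It needs Leibniz formulas for paraproducts and remainders, an estimate of $[\dot{\mathcal T}_X,D_t],$ a corrector for the divergence, and a second existence theorem to justify the computations. Our purpose is to show that all this can be avoided.

\section{Results}

We use the dyadic operators $\ddj=\varphi(2^{-j}D)$ and $\dot S_j=\chi(2^{-j}D)$ of \cite[Chap.~2]{BCD}, where $\varphi$ is supported in $\{3/4\leq|\xi|\leq8/3\}$ and $\chi$ in $\{|\xi|\leq4/3\}.$ Throughout,
\begin{equation}\label{eq:p}
0<\ep<1,\qquad \frac N2<p<\min\Bigl\{\frac N{1-\ep},2N\Bigr\},\qquad s:=\frac Np-1,\qquad\sigma:=s+\ep-1.
\end{equation}
In particular $-\ep<s<1.$ We abbreviate the \emph{homogeneous} space $\dot B^r_{p,1}(\R^N)$ to $B^r.$ It consists of those $f\in\cS'_h$ (that is, $\dot S_jf\to0$ as $j\to-\infty$) such that
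$$\|f\|_{B^r}:=\sum_{j\in\Z}2^{jr}\|\ddj f\|_{L^p}<\infty.$$
The space $B^s$ is critical for the velocity, and $B^{s+1}$ is an algebra embedded in $\cC_b.$ We write $f\in\wt\cC_b(\R_+;B^r)$ if $f\in\cC(\R_+;B^r)$ and $\sum_j2^{jr}\sup_t\|\ddj f(t)\|_{L^p}<\infty,$ and we set
$$E_p:=\bigl\{(u,\nabla P):\ u\in\wt\cC_b(\R_+;B^s),\quad \d_tu,\nabla^2u,\nabla P\in L^1(\R_+;B^s)\bigr\}.$$
(The tilde is automatic here, since $\d_tu\in L^1(\R_+;B^s).$) The \emph{multiplier space} $\cM(B^r\to B^{r'})$ is the set of distributions $a$ such that $\phi\mapsto a\phi$ extends from $\cC_c^\infty$ to a bounded operator from $B^r$ to $B^{r'}.$ It carries the operator norm, and is denoted by $\cM(B^r)$ if $r=r'.$

Let $[\,\cdot\,]_\ep$ be the H\"older seminorm of order $\ep,$ and $\cC^{0,\ep}$ the space of bounded functions for which it is finite. We call a vector field $X\in\cC^{0,\ep}$ \emph{admissible} if
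$$\div X=0\qquad\hbox{or}\qquad\sigma>0.$$
Then $\d_X$ extends continuously to $B^s,$ with values in distributions (see Appendix~\ref{s:A}). For a bounded $a\in\cM(B^s),$ the distribution $\d_Xa$ is given as usual by $\phi\,\d_Xa=\d_X(a\phi)-a\,\d_X\phi$ for $\phi\in\cC^\infty_c.$ Constants $C$ depend only on $N$ and $p,$ while $C_\ep$ may also depend on $\ep.$

Like \cite{DZ}, we start from the theorem of \textsc{Danchin} and \textsc{Mucha} \cite[Theorems 1 and 3, and the Appendix]{DM}, which involves no striated regularity.

\begin{thm}\label{thm:DM}
There is $c_0=c_0(N,p)>0$ such that, if $\div u_0=0$ and
$$\|\rho_0-1\|_{\cM(B^s)}+\|u_0\|_{B^s}\leq c_0,$$
then $(INS)$ has a unique solution with $\rho\in L^\infty(\R_+;\cM(B^s))$ and $(u,\nabla P)\in E_p.$ It satisfies $\|(u,\nabla P)\|_{E_p}\leq C\|u_0\|_{B^s}.$ The Lagrangian unknowns $v:=u\circ\psi$ and $Q:=P\circ\psi$ satisfy $\d_tv=(D_tu)\circ\psi,$ and the map $(\rho_0,u_0)\mapsto(v,\nabla Q)$ is Lipschitz from this subset of $\cM(B^s)\times B^s$ to $E_p.$
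\end{thm}

The following statement contains the two- and three-dimensional patch theorems of \cite{DZ}.

\begin{thm}\label{thm:patch}
Let $\cD_0\subset\R^N$ be a bounded $\cC^{1,\ep}$ domain and $\rho_0=1+\eta\one_{\cD_0}.$ Let $u_0\in\cS'_h$ be divergence free, with vorticity $\Omega_0:=Du_0-{}^T\!Du_0=\wt\Omega_0\one_{\cD_0},$ where $\wt\Omega_0\in\cC^{0,\alpha}$ for some $\alpha>0.$ If $N=2,$ assume that $\int\Omega_0=0.$

If $|\eta|+\|\wt\Omega_0\|_{L^\infty}$ is small enough in terms of $\cD_0$ and $\ep,$ then Theorem \ref{thm:DM} applies for a suitable $p.$ For all $t\geq0$ we have $\rho(t)=1+\eta\one_{\cD_t},$ and $\cD_t:=\psi_t(\cD_0)$ is of class $\cC^{1,\ep}.$
\end{thm}

It follows from the main theorem, which is \cite[Theorem 1.5]{DZ} up to a correction discussed below.\footnote{All references to the content of \cite{DZ} are to the arXiv version of December 2016.}

\begin{thm}\label{thm:main}
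Assume \eqref{eq:p}. There is $c=c(N,p)>0$ with the following property. If $\rho_0$ is bounded, $\div u_0=0$ and
\begin{equation}\label{eq:small}
\|\rho_0-1\|_{\cM(B^s)\cap\cM(B^\sigma)}+\|u_0\|_{B^s}\leq c,
\end{equation}
then $(INS)$ has a unique solution with
$$\rho\in L^\infty\bigl(\R_+;L^\infty\cap\cM(B^s)\cap\cM(B^\sigma)\bigr)\quad\hbox{and}\quad(u,\nabla P)\in E_p.$$
Let in addition $X_0$ be an admissible vector field such that
$$\d_{X_0}\rho_0\in\cM(B^s\to B^\sigma)\quad\hbox{and}\quad\d_{X_0}u_0\in B^\sigma.$$
Then \eqref{eq:X} has a unique solution $X\in\cC_w(\R_+;\cC^{0,\ep}).$ It is bounded in $\cC^{0,\ep}$ uniformly in time, and
\begin{gather}
\d_X\rho\in L^\infty\bigl(\R_+;\cM(B^s\to B^\sigma)\bigr),\quad\d_Xu\in\wt\cC_b(\R_+;B^\sigma),\quad[\d_Xu]_\ep\in L^1(\R_+),\label{eq:c1}\\
\d_X\d_tu,\ \ \d_X\nabla^2u,\ \ \d_X\nabla P\ \in L^1(\R_+;B^\sigma).\label{eq:c2}
\end{gather}
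If $p>N,$ then also $\d_t\d_Xu\in L^1(\R_+;B^\sigma).$
\end{thm}

The statement in \cite{DZ} has $\d_t\d_Xu$ and $\nabla^2\d_Xu$ in place of the first two terms of \eqref{eq:c2}. In that form it is false.

\begin{prop}\label{prop:counter}
For any $N,p,\ep$ as in \eqref{eq:p} and any $c>0,$ there are data with $\rho_0\equiv1$ that satisfy the hypotheses of Theorem \ref{thm:main} and for which $\nabla^2\d_Xu\notin L^1(\R_+;B^\sigma).$ If $p\leq N,$ then moreover $\d_t\d_Xu\notin L^1(\R_+;B^\sigma).$
\end{prop}

Thus each assertion of \cite[Theorem 1.5]{DZ} is either contained in Theorem \ref{thm:main} or disproved by Proposition \ref{prop:counter}. The slip is in the third step of \cite[Section 3.2]{DZ}, where $\d_Xu-\dot{\mathcal T}_Xu$ is estimated in $B^{\sigma+2}$ although it is no smoother than $X.$ It does not affect the results of that paper on patches.
\medbreak
Our proof rests on two observations. The first is that it pays to apply $\d_X$ \emph{after} localizing in frequency. For an admissible $X$ and $r\in\R,$ put
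\begin{equation}\label{eq:norm}
|g|_j:=2^{j(\ep-1)}\|\d_Xg\|_{L^p}+[X]_\ep\|g\|_{L^p},\qquad\|f\|_{B^r_X}:=\sum_{j\in\Z}2^{jr}|\ddj f|_j.
\end{equation}
Here $\d_X$ acts only on smooth functions, so the ordinary Leibniz rule applies and the roughness of $X$ puts no restriction on $r.$ By H\"older's inequality $\|f\|_{B^r_X}$ is log-convex in $r,$ and by Bernstein's inequality
\begin{equation}\label{eq:crude}
\|f\|_{B^r_X}\leq C\|X\|_{L^\infty}\|f\|_{B^{r+\ep}}+[X]_\ep\|f\|_{B^r}.
\end{equation}
The other properties that we need are proved in Appendix \ref{s:A}.

\begin{prop}\label{prop:calc}
Let $X$ be admissible and $f\in B^s.$
\begin{enumerate}
\item[(i)] If $A$ is smooth on $\R^N\setminus\{0\}$ and homogeneous of degree $d,$ then $\|A(D)g\|_{B^{r-d}_X}\leq C_A\|g\|_{B^r_X}$ for $g\in B^r.$ If $\|g\|_{B^r_X}<\infty,$ then $\|g-\sum_{|j|\leq n}\ddj g\|_{B^r_X}\to0.$
\item[(ii)] If $f\in B^{s+2},$ then $\|\d_Xf\|_{L^\infty}\leq C\|f\|_{B^{s+2-\ep}_X}$ and $[\d_Xf]_\ep\leq C\|f\|_{B^{s+2}_X}.$
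\item[(iii)] If $f\in B^r$ with $s\leq r<1,$ then each of $\|\d_Xf\|_{B^{r+\ep-1}}$ and $\|f\|_{B^r_X}$ exceeds the other by at most $C_{\ep,r}[X]_\ep\|f\|_{B^r}.$
\item[(iv)] If $f\in B^{s+1},$ then $\|f\otimes f\|_{B^{s+1}_X}\leq C_\ep\|f\|_{B^{s+1}}\|f\|_{B^{s+1}_X}.$
\end{enumerate}
\end{prop}

Nothing is lost with respect to para-vector fields. Indeed, the $j$-th term of $\dot{\mathcal T}_Xf=\sum_j\dot S_{j-4}X\cdot\nabla\ddj f$ has spectrum in a dyadic annulus and $L^p$ norm at most $C2^{j(1-\ep)}|\ddj f|_j.$ So our estimates contain the bounds of \cite{DZ} on $\dot{\mathcal T}_Xu$ and $\nabla\dot{\mathcal T}_XP.$

The second observation is that the norms of $u$ which make $X$ H\"older of order $\ep$ in space also make it H\"older of order $\ep/2$ in time. Hence $\d_{X(t)}$ passes through $e^{(t-\tau)\Delta}\ddj$ and becomes $\d_{X(\tau)},$ at the cost of an ordinary commutator. The usual proof of maximal regularity for $u$ itself then works in the norms \eqref{eq:norm}.

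Several ideas are borrowed. From \cite{DZ} we keep the transport of multiplier norms, the treatment of $1-\rho$ as a small multiplier, and the choice to smooth the velocity only. Lemma \ref{l:kernel} is a two-field version of the classical commutator estimate \cite[Lemma 2.97]{BCD}. Kernel estimates have replaced paradifferential calculus before, for vortex patches \cite{BC,BK} and for temperature patches \cite{GG1}. The regularization uses the parameter trick of \textsc{Angenent} \cite{An}, and the stationary Stokes system as in \cite{GG2}.

Section \ref{s:patch} deduces Theorem \ref{thm:patch} from Theorem \ref{thm:main}, which is proved in Section \ref{s:main}. The appendices contain the proof of Proposition \ref{prop:calc}, a lemma on multipliers, and the counterexample.

\section{Application to density patches}\label{s:patch}

We prove Theorem \ref{thm:patch}, assuming Theorem \ref{thm:main}. We may suppose that $\alpha\leq\ep.$ In this section, $\lesssim$ allows constants that depend on $\cD_0$ and $\ep.$

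Take $p$ slightly below $\min\{2N,\frac{N-1}{1-\ep}\}.$ Then \eqref{eq:p} holds, $\sigma<0,$ and $\frac1p-1<\sigma<s<\frac1p.$ The characteristic function of a bounded $\cC^1$ domain belongs to $\cM(B^r)$ for $\frac1p-1<r<\frac1p$ \cite[Lemma A.7]{DM}. So $\rho_0-1$ has norm $\lesssim|\eta|$ in $\cM(B^s)\cap\cM(B^\sigma).$

By the Biot-Savart law, $u_0=A(D)\Omega_0$ with $A$ homogeneous of degree $-1.$ Young's inequality gives
$$2^{j(s-1)}\|\ddj\Omega_0\|_{L^p}\lesssim\|\wt\Omega_0\|_{L^\infty}\min\{2^{j(s-1)},2^{j(N-2)}\},$$
and the second bound gains a factor $2^j$ if $\int\Omega_0=0.$ Hence $\|u_0\|_{B^s}\lesssim\|\Omega_0\|_{B^{s-1}}\lesssim\|\wt\Omega_0\|_{L^\infty},$ and \eqref{eq:small} holds.

Let $f_0\in\cC^{1,\ep}$ be compactly supported, with $f_0=0$ and $\nabla f_0\neq0$ on $\d\cD_0.$ Let $X_0$ be one of the fields $\d_kf_0\,e_l-\d_lf_0\,e_k.$ These fields are divergence free, and at each point of $\d\cD_0$ they span the tangent hyperplane. Thus $\div(X_0\one_{\cD_0})=0.$ It follows that $\d_{X_0}\rho_0=0$ and that, if $h_j$ is the kernel of $\ddj,$
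$$\d_{X_0}\ddj\Omega_0(x)=\int_{\cD_0}\nabla h_j(x-y)\cdot\bigl(X_0(x)\,\wt\Omega_0(y)-X_0(y)\,\wt\Omega_0(x)\bigr)\,dy.$$
The last factor is $O(|x-y|^\alpha),$ so $2^{j(s-1)}|\ddj\Omega_0|_j=O(2^{j(\sigma-\alpha)})$ for $j\geq0.$ For $j<0,$ we have $|\ddj\Omega_0|_j\lesssim\|\ddj\Omega_0\|_{L^p}.$ Therefore $\|\Omega_0\|_{B^{s-1}_{X_0}}<\infty,$ and $\d_{X_0}u_0\in B^\sigma$ by Proposition \ref{prop:calc} (i) and (iii).

By Theorem \ref{thm:main}, the transported fields are in $\cC^{0,\ep}.$ By \eqref{eq:Xt}, they span the tangent hyperplanes of the $\cC^1$ hypersurface $\d\cD_t.$ Its unit normal is thus $\cC^{0,\ep},$ so $\cD_t$ is of class $\cC^{1,\ep}.$ Finally, $\rho(t)=\rho_0\circ\psi_t^{-1}=1+\eta\one_{\cD_t}.$\qed

\section{Proof of the persistence of striated regularity}\label{s:main}

Take $c\leq\min\{1,c_0/4\}$ and consider the solution given by Theorem \ref{thm:DM}. With $\PP$ the Leray projector, the momentum equation reads
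\begin{equation}\label{eq:heat}
\d_tu-\Delta u=\PP F,\qquad\nabla P=F-\PP F,\qquad F:=(1-\rho)D_tu-\div(u\otimes u).
\end{equation}
Put $m(t):=\|u(t)\|_{B^{s+2}}+\|D_tu(t)\|_{B^s}.$ By interpolation,
\begin{equation}\label{eq:uu}
\|u\|_{B^{s+1}}^2\leq\|u\|_{B^s}\|u\|_{B^{s+2}}\leq Cc\|u\|_{B^{s+2}}.
\end{equation}
As $B^{s+1}$ is an algebra embedded in $\cC_b,$ we deduce that
\begin{equation}\label{eq:basic}
\int_0^\infty m\,dt\leq C\|u_0\|_{B^s},\qquad\|u\|_{L^2(\R_+;L^\infty)}\leq C,\qquad\|D\psi_t^{\pm1}\|_{L^\infty}\leq C.
\end{equation}
Define $X$ by \eqref{eq:Xt}. Then $\|X(t)\|_{L^\infty}\leq C\|X_0\|_{L^\infty}.$ If $X_0$ is divergence free then so is $X(t),$ because $\int\d_{X(t)}\phi=\int\d_{X_0}(\phi\circ\psi_t).$ So $X(t)$ is admissible as soon as it is in $\cC^{0,\ep}.$ The quantities \eqref{eq:norm} at time $t$ always refer to $X(t).$

\subsection{Bounds for the multiplier norms}

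Let $U_tf:=f\circ\psi_t^{-1}.$ Since $\div u=0,$ the standard transport estimate \cite[Theorem 3.14 and Remark 3.16]{BCD} states that
$$\|U_t^{\pm1}f\|_{B^r}\leq\|f\|_{B^r}\exp\Bigl(C_r\int_0^t\|\nabla u\|_{B^{N/p}}\,d\tau\Bigr)\quad\hbox{if}\ \ -1-\min\Bigl\{\frac Np,\frac N{p'}\Bigr\}<r\leq\frac Np\cdotp$$
As $p<2N,$ this applies to $r=s\pm1.$ By log-convexity, $\|U_t^{\pm1}\ddj f\|_{B^r}\leq C2^{jr}\|\ddj f\|_{L^p}$ for all $r$ in between. Summing over $j,$ we get
\begin{equation}\label{eq:U}
\|U_t^{\pm1}f\|_{B^r}\leq C\|f\|_{B^r}\quad\hbox{for }\ s-1\leq r\leq s+1.
\end{equation}
Now $\rho(t)=U_t\rho_0$ is bounded, and $(1-\rho(t))f=U_t\bigl((1-\rho_0)U_t^{-1}f\bigr).$ Hence
\begin{equation}\label{eq:rho}
\|1-\rho(t)\|_{\cM(B^s)\cap\cM(B^\sigma)}\leq Cc\qquad\hbox{and}\qquad\|F\|_{B^s}+\|u\otimes u\|_{B^{s+1}}\leq Cc\,m.
\end{equation}
This proves the first part of the theorem.

Let $R:=\|\d_{X_0}\rho_0\|_{\cM(B^s\to B^\sigma)}.$ At any time when $X(t)\in\cC^{0,\ep},$ Lemma \ref{l:mult} gives
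\begin{equation}\label{eq:dXrho}
\|\d_X\rho\|_{\cM(B^s\to B^\sigma)}\leq CR\quad\hbox{and}\quad\d_X\bigl((1-\rho)g\bigr)=(1-\rho)\d_Xg-g\,\d_X\rho
\end{equation}
for all $g\in B^s$ with $\d_Xg\in B^\sigma.$ Applying Proposition \ref{prop:calc} (iii) to $g$ and to $(1-\rho)g,$ we obtain
\begin{equation}\label{eq:mult}
\|(1-\rho)g\|_{B^s_X}\leq Cc\,\|g\|_{B^s_X}+C_\ep\bigl(R+[X]_\ep\bigr)\|g\|_{B^s}.
\end{equation}

\subsection{Striated estimates}\label{ss:est}

We shall bound
\begin{align*}
H(T)&:=\sup_{t\leq T}\|u\|_{B^s_X}+\int_0^T\bigl(\|u\|_{B^{s+2}_X}+\|D_tu\|_{B^s_X}\bigr)\,dt,\\
M(T)&:=\sup_{t,\tau\leq T}\ \sup_{x,y}\ \frac{|X(t,x)-X(\tau,y)|}{\bigl(|x-y|+|t-\tau|^{1/2}\bigr)^\ep}
\end{align*}
under the following qualitative assumption, to be removed in Section \ref{ss:reg}:
\begin{equation}\label{eq:qual}
X\in L^\infty_{loc}(\R_+;\cC^{0,\ep})\quad\hbox{and}\quad H(T)<\infty\ \hbox{ for all }T<\infty.
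\end{equation}

\subsubsection*{First step: the vector field}
We have
$$X(t)\circ\psi_t=X_0+\int_0^t(\d_Xu)(t')\circ\psi_{t'}\,dt'.$$
For $\tau\leq t\leq T,$ Proposition \ref{prop:calc} (ii) and \eqref{eq:basic} therefore give $[X(t)\circ\psi_t]_\ep\leq[X_0]_\ep+CH(T)$ and
$$\|X(t)\circ\psi_t-X(\tau)\circ\psi_\tau\|_{L^\infty}\leq C\int_\tau^t\|u\|_{B^s_X}^{\ep/2}\|u\|_{B^{s+2}_X}^{1-\ep/2}\,dt'\leq C(t-\tau)^{\ep/2}H(T).$$
By \eqref{eq:basic} again, $\|\psi_t-\psi_\tau\|_{L^\infty}\leq C(t-\tau)^{1/2},$ so that
$$|\psi_t^{-1}(x)-\psi_\tau^{-1}(y)|\leq C\bigl(|x-y|+(t-\tau)^{1/2}\bigr).$$
Consequently,
\begin{equation}\label{eq:M}
M(T)\leq C\bigl([X_0]_\ep+H(T)\bigr).
\end{equation}

\subsubsection*{Second step: Duhamel's formula}
By \eqref{eq:heat},
\begin{equation}\label{eq:duh}
\ddj u(t)=e^{t\Delta}\PP\ddj u_0+\int_0^te^{(t-\tau)\Delta}\PP\ddj F(\tau)\,d\tau.
\end{equation}
Fix a smooth $\wt\varphi,$ supported in $\{1/2\leq|\xi|\leq3\},$ with $\wt\varphi\varphi=\varphi.$ Let $\tau\leq t\leq T$ and $\lambda:=4^j(t-\tau).$ On the $j$-th block, $e^{(t-\tau)\Delta}\PP$ acts as $\theta(2^{-j}D),$ where
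$$\theta(\xi):=e^{-\lambda|\xi|^2}\PP(\xi)\wt\varphi(\xi)\quad\hbox{satisfies}\quad(1+\sqrt\lambda)\,\|\theta\|_{\cC^{N+2}}\leq Ce^{-\lambda/5}.$$
By the definition of $M,$
$$|X(t,x)-X(\tau,y)|\leq M(T)(1+\sqrt\lambda)\,2^{-j\ep}(1+2^j|x-y|).$$
So Lemma \ref{l:kernel} applies to the fields $X(t)$ and $X(\tau),$ with $L=M(T)(1+\sqrt\lambda).$ Inserting \eqref{eq:block} in \eqref{eq:duh}, we get
\begin{multline*}
|\ddj u(t)|_j\leq Ce^{-4^jt/5}\bigl(|\ddj u_0|_j+M(T)\|\ddj u_0\|_{L^p}\bigr)\\
+C\int_0^te^{-4^j(t-\tau)/5}\bigl(|\ddj F(\tau)|_j+M(T)\|\ddj F(\tau)\|_{L^p}\bigr)\,d\tau.
\end{multline*}
Take the norms in $L^\infty(0,T)$ and $L^1(0,T),$ and sum over $j$ with the weights $2^{js}$ and $2^{j(s+2)}$ respectively. The factor of $M(T)$ is at most $C(\|u_0\|_{B^s}+\|F\|_{L^1(\R_+;B^s)})\leq Cc.$ Next, set
$$G:=\|(1-\rho)D_tu\|_{B^s_X}+\|u\otimes u\|_{B^{s+1}_X}.$$
Since $D_tu=\Delta u+\PP F+\div(u\otimes u),$ Proposition \ref{prop:calc} (i) gives $\|F\|_{B^s_X}\leq CG$ and $\|D_tu\|_{B^s_X}\leq C(\|u\|_{B^{s+2}_X}+G).$ Altogether,
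\begin{equation}\label{eq:H}
H(T)+\sum_j2^{js}\sup_{t\leq T}|\ddj u|_j\leq C\Bigl(\|u_0\|_{B^s_{X_0}}+cM(T)+\int_0^TG\,dt\Bigr).
\end{equation}

\subsubsection*{Third step: closing the estimates}
By Proposition \ref{prop:calc} (iv), log-convexity and \eqref{eq:uu},
$$\|u\otimes u\|_{B^{s+1}_X}\leq C_\ep\bigl(c\,\|u\|_{B^{s+2}}\|u\|_{B^s_X}\|u\|_{B^{s+2}_X}\bigr)^{1/2}\leq c\|u\|_{B^{s+2}_X}+C_\ep\,m\,\|u\|_{B^s_X}.$$
Together with \eqref{eq:mult} and \eqref{eq:M}, this yields
\begin{equation}\label{eq:G}
\int_0^TG\,dt\leq Cc\,H(T)+C_\ep\int_0^Tm\,\bigl(R+[X_0]_\ep+H\bigr)\,dt.
\end{equation}
Insert \eqref{eq:M} and \eqref{eq:G} in \eqref{eq:H}. If $c$ is small in terms of $N$ and $p,$ the terms $CcH(T)$ are absorbed. Gronwall's lemma and \eqref{eq:basic} then give
\begin{equation}\label{eq:final}
H(\infty)+M(\infty)\leq C_\ep\bigl(\|u_0\|_{B^s_{X_0}}+[X_0]_\ep+R\|u_0\|_{B^s}\bigr).
\end{equation}
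The right-hand side is finite by Proposition \ref{prop:calc} (iii).

\subsection{Regularization}\label{ss:reg}

We now prove \eqref{eq:qual}. \emph{Suppose first that $u_0\in B^{s+2}.$} Estimating \eqref{eq:duh} in $L^1(0,T;L^p)$ and using \eqref{eq:rho}, we find that $\int_0^Tm\leq CT\|u_0\|_{B^{s+2}}+Cc\int_0^Tm.$ The last term is absorbed, so by \eqref{eq:U},
\begin{equation}\label{eq:low}
\int_0^T\|\d_tv\|_{B^s}\,dt\leq CT\|u_0\|_{B^{s+2}}.
\end{equation}
For $\lambda$ close to $1,$ the triple $(\lambda^{-1}\rho,\lambda u,\lambda P)(\lambda t,x)$ solves $(INS)$ with data $(\lambda^{-1}\rho_0,\lambda u_0).$ Its Lagrangian velocity is $\lambda v(\lambda t).$ The Lipschitz dependence in Theorem \ref{thm:DM} gives
$$\int_0^\infty\|\lambda v(\lambda t)-v(t)\|_{B^{s+2}}\,dt\leq C|\lambda-1|.$$
Divide by $|\lambda-1|$ and let $\lambda\to1.$ For almost every $t,$ the difference quotient tends to $v+t\d_tv$ in $B^s.$ Since $v\in L^1(\R_+;B^{s+2}),$ Fatou's lemma gives
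\begin{equation}\label{eq:high}
\int_0^\infty t\,\|\d_tv\|_{B^{s+2}}\,dt\leq C.
\end{equation}
Interpolating between \eqref{eq:low} and \eqref{eq:high}, we get
$$\int_T^{2T}\|\d_tv\|_{B^{s+\ep}}\,dt=O\bigl(T^{1-\ep/2}\,T^{-\ep/2}\bigr)=O(T^{1-\ep}).$$
This is summable over small dyadic $T,$ so $\d_tv\in L^1_{loc}(\R_+;B^{s+\ep}).$ By \eqref{eq:U},
\begin{equation}\label{eq:sub}
D_tu\in L^1_{loc}(\R_+;B^{s+\ep})\quad\hbox{and}\quad u\in L^\infty_{loc}(\R_+;B^{s+\ep}).
\end{equation}
Now $B^{s+\ep}\hookrightarrow L^q$ for $q:=N/(1-\ep)>p,$ the density is bounded, and $\Delta u=\PP(\rho D_tu).$ Hence $\nabla^2u\in L^1_{loc}(\R_+;L^q),$ and $[\nabla u]_\ep\in L^1_{loc}(\R_+)$ by Morrey's inequality. Thus $D\psi$ and $X$ belong to $L^\infty_{loc}(\R_+;\cC^{0,\ep}).$ By \eqref{eq:crude} and \eqref{eq:sub}, the first and last terms of $H(T)$ are finite. So is the middle one, by \eqref{eq:mult} and $\|u\|_{B^{s+2}_X}\leq C\|\rho D_tu\|_{B^s_X}.$ This proves \eqref{eq:qual}.
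\smallbreak
\emph{In the general case,} keep $\rho_0$ and $X_0,$ and replace $u_0$ by $u_0^n:=\sum_{|j|\leq n}\ddj u_0.$ For large $n,$ \eqref{eq:small} holds with $2c$ in place of $c,$ and $\|u_0^n\|_{B^s_{X_0}}\to\|u_0\|_{B^s_{X_0}}.$ After halving $c,$ the corresponding solutions therefore satisfy \eqref{eq:final} uniformly in $n.$

By Theorem \ref{thm:DM}, $(v^n,\nabla Q^n)\to(v,\nabla Q)$ in $E_p.$ So $\psi^n_t-\psi_t\to0$ in $\cC^1_b,$ and $X^n\to X$ pointwise. The operators $U^n_t$ are uniformly bounded on $B^s,$ and $U^n_t\phi\to U_t\phi$ uniformly for $\phi$ in the dense subspace $\cC_c^\infty.$ It follows that $u^n(t)=U^n_tv^n(t)\to u(t)$ in $\cS'$ for all $t.$ Along a subsequence, likewise, $U_t^n\d_tv^n(t)\to D_tu(t)$ in $\cS'$ for almost all $t.$ The dyadic blocks and their gradients thus converge pointwise. By Fatou's lemma, \eqref{eq:final} holds for $(u,X),$ and so does \eqref{eq:qual}.

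\subsection{End of the proof}

All the estimates of Section \ref{ss:est} now hold with $T=\infty.$ Since $X$ is bounded and $M(\infty)<\infty,$ the map $t\mapsto X(t)$ is bounded and weakly-$*$ continuous in $\cC^{0,\ep}.$ The claims on $\d_X\rho$ and $[\d_Xu]_\ep$ follow from \eqref{eq:dXrho} and Proposition \ref{prop:calc} (ii). By \eqref{eq:heat} and \eqref{eq:G}, the $B^s_X$ norms of $\d_tu,$ $\nabla^2u$ and $\nabla P$ are integrable in time. So Proposition \ref{prop:calc} (iii) gives \eqref{eq:c2}.

Next, \eqref{eq:H}, the commutator bound \eqref{eq:comm} and $u\in\wt\cC_b(\R_+;B^s)$ imply that
$$\sum_j2^{j\sigma}\Bigl(\sup_t\|\d_X\ddj u\|_{L^p}+\sum_k\sup_t\|[\d_X,\ddj]\ddk u\|_{L^p}\Bigr)<\infty.$$
Each term of $\ddj\d_Xu=\d_X\ddj u-\sum_k[\d_X,\ddj]\ddk u$ is continuous in time with values in $L^p.$ Hence $\d_Xu\in\wt\cC_b(\R_+;B^\sigma),$ which completes \eqref{eq:c1}.

Finally, let $p>N,$ so that $s+1<1,$ and put $g^n:=\sum_{|j|\leq n}\ddj u.$ As $g^n$ is smooth in $x,$ \eqref{eq:X} gives $D_t\d_Xg^n=\d_XD_tg^n.$ We have $D_tg^n\to D_tu$ in $L^1(\R_+;B^s).$ By Proposition \ref{prop:calc} (i) and (iii) with $r=s+1,$ we also have $\d_Xg^n\to\d_Xu$ in $L^2(\R_+;B^{s+\ep}).$ Hence
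$$\d_t\d_Xu=\d_XD_tu-\d_k(u^k\d_Xu).$$
Since $u\in L^2(\R_+;B^{s+1})$ and the product maps $B^{s+1}\times B^{s+\ep}$ to $B^{s+\ep},$ the right-hand side is in $L^1(\R_+;B^\sigma).$\qed

\appendix

\section{Commutator estimates}\label{s:A}

\begin{lemma}\label{l:kernel}
Let $\theta$ be smooth and supported in $\{|\xi|\leq6\},$ and let $\Theta:=\theta(2^{-j}D).$ Let $X$ and $Y$ be bounded vector fields such that
$$|X(x)-Y(y)|\leq L\,2^{-j\ep}(1+2^j|x-y|)\quad\hbox{for all }x,y.$$
For $q\in\{p,\infty\},$ put $\kappa:=2^{j(\frac Np-\frac Nq)}\|\theta\|_{\cC^{N+2}}.$ Then, for $g\in W^{1,p},$
\begin{equation}\label{eq:kernel}
\|\d_X\Theta g-\Theta\d_Yg\|_{L^q}\leq C\kappa L\,2^{-j\ep}\|\nabla g\|_{L^p}.
\end{equation}
If $X=Y$ is divergence free, $\|\nabla g\|_{L^p}$ may be replaced by $2^j\|g\|_{L^p}.$ In all cases, if $g=\ddj f,$
\begin{equation}\label{eq:block}
2^{j(\ep-1)}\|\d_X\Theta g\|_{L^q}+L\|\Theta g\|_{L^q}\leq C\kappa\bigl(2^{j(\ep-1)}\|\d_Yg\|_{L^p}+L\|g\|_{L^p}\bigr).
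\end{equation}
\end{lemma}

\begin{proof}
The inverse Fourier transform $K$ of $\theta$ satisfies $|K(z)|+|\nabla K(z)|\leq C\|\theta\|_{\cC^{N+2}}(1+|z|)^{-N-2},$ and
$$(\d_X\Theta g-\Theta\d_Yg)(x)=2^{jN}\int K\bigl(2^j(x-y)\bigr)\,\bigl(X(x)-Y(y)\bigr)\cdot\nabla g(y)\,dy.$$
Apply Young's inequality, after integrating by parts in the divergence free case. Then \eqref{eq:block} follows from $\|\Theta\|_{L^p\to L^q}\leq C\kappa$ and Bernstein's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:calc}]
We use the lemma with $Y=X$ and $L=[X]_\ep,$ which is allowed for every $j.$ The function $\wt\varphi$ is that of Section \ref{ss:est}.
\smallbreak
(i) For the first claim, take $\theta=A\wt\varphi$ in \eqref{eq:block}. Taking $\theta=\varphi(2^l\cdot)$ with $|l|\leq1$ gives $\|\ddj g\|_{B^r_X}\leq C_r2^{jr}|\ddj g|_j,$ whence the second claim.
\smallbreak
(ii) Let $g=\ddj f.$ With $\theta=\wt\varphi$ and $q=\infty,$ \eqref{eq:block} gives
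\begin{equation}\label{eq:sup}
\|\d_Xg\|_{L^\infty}\leq C2^{j(s+2-\ep)}|g|_j,
\end{equation}
and the first bound follows by summation. For the second one, it suffices to show that
$$|\d_Xg(x+h)-\d_Xg(x)|\leq C|h|^\ep2^{j(s+2)}|g|_j.$$
If $2^j|h|\geq1,$ this follows from \eqref{eq:sup}. Otherwise, write the difference as
$$\bigl(X(x+h)-X(x)\bigr)\cdot\nabla g(x+h)+\d_X\Theta g(x),\qquad\theta(\xi):=(e^{i2^jh\cdot\xi}-1)\wt\varphi(\xi).$$
Use Bernstein's inequality for the first term. For the other, use \eqref{eq:block} with $q=\infty$ and $\|\theta\|_{\cC^{N+2}}\leq C2^j|h|\leq C(2^j|h|)^\ep.$
\smallbreak
(iii) Let $Z_k:=X-\dot S_{k-2}X,$ so that $\|Z_k\|_{L^\infty}\leq C2^{-k\ep}[X]_\ep,$ and split
\begin{equation}\label{eq:split}
\d_X\ddk f=\dot S_{k-2}X\cdot\nabla\ddk f+Z_k\cdot\nabla\ddk f.
\end{equation}
The first term has spectrum in $\{\frac5{12}\leq2^{-k}|\xi|\leq3\}.$ The second one equals $\div(Z_k\ddk f)$ if $\div X=0.$ Recall that $s>-\ep,$ and that $s>1-\ep$ if $\div X\neq0.$ So $\sum_{k\geq0}\d_X\ddk f$ converges in $W^{-2,p}.$ Since $s<1,$ the sum over $k<0$ converges in $L^p.$ This defines the continuous extension $\d_X:B^s\to W^{-2,p}\subset\cS'_h.$ It agrees with the pointwise product $X\cdot\nabla f$ when $\nabla f\in L^p.$

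Claim (iii) follows by summation once we show that, for some $\delta=\delta(\ep,r)>0,$
\begin{equation}\label{eq:comm}
2^{j(r+\ep-1)}\|[\d_X,\ddj]\ddk f\|_{L^p}\leq C\,2^{-\delta|j-k|}\,[X]_\ep\,2^{kr}\|\ddk f\|_{L^p}.
\end{equation}
For $k\leq j+2,$ \eqref{eq:kernel} gives this with $\delta=1-r.$ For $k\geq j+3,$ \eqref{eq:split} shows that $[\d_X,\ddj]\ddk f=-\ddj(Z_k\cdot\nabla\ddk f).$ This gives \eqref{eq:comm} with $\delta=r+\ep-1\geq\sigma$ if $\sigma>0,$ and with $\delta=r+\ep$ if $\div X=0.$
\smallbreak
(iv) Write the product as a telescoping sum:
$$f\otimes f=\sum_kw_k,\qquad w_k:=\dot S_kf\otimes\ddk f+\ddk f\otimes\dot S_{k+1}f.$$
Summing \eqref{eq:sup} over $j<k$ gives $2^{k(\ep-1)}\|\d_X\dot S_kf\|_{L^\infty}\leq C\|f\|_{B^{s+1}_X}.$ So, by the Leibniz rule,
$$|w_k|_k\leq C\|f\|_{L^\infty}|\ddk f|_k+C\|f\|_{B^{s+1}_X}\|\ddk f\|_{L^p},$$
whence $\sum_k2^{k(s+1)}|w_k|_k\leq C\|f\|_{B^{s+1}}\|f\|_{B^{s+1}_X}.$ Now $\ddj w_k=0$ for $j>k+2.$ For $j\leq k+2,$ Lemma \ref{l:kernel} and Bernstein's inequality give
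$$|\ddj w_k|_j\leq C2^{(k-j)\gamma}|w_k|_k,$$
with $\gamma=1-\ep$ if $\div X=0,$ and $\gamma=1$ otherwise. In both cases $\gamma<s+1.$ Hence $\|w_k\|_{B^{s+1}_X}\leq C_\ep2^{k(s+1)}|w_k|_k,$ and it remains to sum over $k.$
\end{proof}

\section{Multipliers}

For an admissible $X,$ let $\cG_X:=\{g\in B^s:\ \d_Xg\in B^\sigma\},$ with the graph norm.

\begin{lemma}\label{l:mult}
Let $Y$ be admissible, and let $a\in L^\infty\cap\cM(B^s)\cap\cM(B^\sigma)$ satisfy $\d_Ya\in\cM(B^s\to B^\sigma).$
\begin{enumerate}
\item[(i)] For all $g\in\cG_Y,$ we have $\d_Y(ag)=a\,\d_Yg+g\,\d_Ya.$
\item[(ii)] Let $\psi$ be a $\cC^1$ diffeomorphism such that $U:f\mapsto f\circ\psi^{-1}$ and $U^{-1}$ have norm at most $\Lambda$ on $B^s$ and on $B^\sigma.$ If $X:=U(\d_Y\psi)$ is admissible, then
$$\|\d_X(Ua)\|_{\cM(B^s\to B^\sigma)}\leq\Lambda^2\|\d_Ya\|_{\cM(B^s\to B^\sigma)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
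By \eqref{eq:crude} and Proposition \ref{prop:calc} (i) and (iii), the space $B^s\cap B^{s+\ep}$ is continuously and densely embedded in $\cG_Y.$ Hence $\cC_c^\infty$ is dense in $\cG_Y.$ The identity in (i) holds for $g\in\cC_c^\infty,$ and both sides are continuous from $\cG_Y$ to distributions. This proves (i).

In the same way, the chain rule $\d_XUg=U\d_Yg$ extends from $\cC_c^\infty$ to $\cG_Y.$ By symmetry, $U$ maps $\cG_Y$ onto $\cG_X.$ For $\phi\in\cC_c^\infty$ and $g:=U^{-1}\phi,$ part (i) now gives
$$\phi\,\d_X(Ua)=\d_XU(ag)-(Ua)\,\d_XUg=U\bigl(\d_Y(ag)-a\,\d_Yg\bigr)=U(g\,\d_Ya),$$
and (ii) follows.
\end{proof}

\section{A counterexample}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $W(z):=\sum_{k\geq0}2^{-k\ep}\cos(2^kz),$ which belongs to $\cC^{0,\ep}(\R).$ There is no nonempty open subset of $\R^N$ on which $y\mapsto W(y_2)$ is locally in $B^\ep_{p,1}.$ Indeed, a compactly supported $g\in B^\ep_{p,1}$ lies in $B^\ep_{1,1},$ so that $\sum_{k\geq0}2^{k\ep}|\widehat g(2^ke_2)|<\infty.$ But if $g=\phi\,W(y_2)$ with $\phi\in\cC^\infty_c,$ then $2^{k\ep}\,\widehat g(2^ke_2)\to\frac12\int\phi.$

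Take $\rho_0\equiv1$ and $X_0:=W(y_2)e_1,$ which is divergence free. Let $u_0\in\cC^\infty_c$ be small, divergence free, and equal to a nonzero multiple of $(1+y_1)e_2$ near the origin. As $\cC_c^\infty\subset\cG_{X_0},$ the hypotheses of Theorem \ref{thm:main} hold. The velocity solves the homogeneous Navier-Stokes equations, so $u$ and $\psi$ are smooth on $[0,T]\times\R^N$ for some $T>0.$ Let $\zeta(t,\cdot)$ be the second component of $\psi_t^{-1},$ and $b:=(\d_1v)\circ\psi_t^{-1}.$ Then
$$\d_Xu=W(\zeta)\,b,\qquad\d_t\d_Xu=W'(\zeta)\,\d_t\zeta\;b+W(\zeta)\,\d_tb.$$
At $t=0$ we have $b=\d_1u_0$ and $\d_t\zeta=-u_0\cdot e_2.$ So these smooth functions do not vanish near $(t,x)=(0,0).$ Recall that local Besov regularity is preserved by smooth diffeomorphisms and by multiplication by smooth functions.

Suppose that $\nabla^2\d_Xu(t)\in B^\sigma$ for some small $t.$ Since $\sigma+2>\ep,$ the first formula shows that $W(y_2)$ is locally in $B^\ep_{p,1}$ on an open set, a contradiction.

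Suppose that $p\leq N$ and that $\d_t\d_Xu(t)\in B^\sigma$ for some small $t.$ Then $\sigma\geq\ep-1,$ and the continuous function $W(\zeta)\d_tb$ is locally in $B^{\ep-1}_{p,1}.$ By the second formula, $\nabla(W(y_2))=W'(y_2)e_2$ is locally in $B^{\ep-1}_{p,1}$ on an open set. This gives the same contradiction.
\end{proof}

\end{document}
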